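\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\kx}{\KK^*}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title{A short proof of catenarity for quantum nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl and Launois proved that quantum nilpotent algebras (CGL extensions) are catenary and that their prime quotients satisfy Tauvel's height formula. The substance of their theorem is normal separation of the prime spectrum, of which we give a short elementary proof. Normal elements are produced directly in the factor algebras, by taking skew commutators with the last generator until the next one would vanish. Neither deleting derivations nor the stratification theorem is needed.
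\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Goodearl and Launois \cite{GLa} on chains of prime ideals in quantum nilpotent algebras, a class which includes generic quantum matrices, quantum Schubert cells and quantized Weyl algebras.
\medskip

The prime spectrum of a ring $R$ is \emph{catenary} if the length of a saturated chain of prime ideals depends only on its two ends. A prime algebra $R$ satisfies \emph{Tauvel's height formula} if
$$
\height(P) + \GK(R/P) = \GK(R) \qquad \text{for all } P \in \Spec R.
$$
Both properties are classical for affine commutative domains. For enveloping algebras of solvable Lie algebras they are due to Gabber \cite{Gab} and Tauvel \cite{Tau}, respectively. Goodearl and Lenagan \cite{GLen} showed that, under homological hypotheses which are easy to check in our setting, both follow from \emph{normal separation}. This is the condition that whenever $P \subsetneq Q$ are primes of $R$, some $u \in Q \setminus P$ satisfies $uR + P = Ru + P$.

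Normal separation is the difficult point. Cauchon \cite{Ca2} obtained it for quantum matrices and Yakimov \cite{Yak} for quantum Schubert cells. For general quantum nilpotent algebras the problem was raised in \cite{Yak}, and a positive answer was conjectured in \cite{GLL}, where the height formula for the algebra itself was proved. The conjecture was settled in \cite{GLa} by adjoining one variable at a time. The induction step there builds normal elements of $A[X;\sig,\de]$ with Cauchon's deleting derivations map \cite{Ca1}, following \cite{LLR}. It then compares them with an element of $\Fract A$ which makes $\de$ inner, and treats separately several positions of a pair of invariant primes relative to $A$. Arbitrary primes are reached through a theorem of Goodearl \cite[Theorem 5.3]{Go}, which rests on stratification theory.
\medskip

We keep the induction and the final appeal to \cite{GLen}, and replace the work in between. Consider a factor domain generated by a subalgebra $A$ and one further element $x$. Leading coefficients give an element $f$ with $fA = Af$ in any nonzero invariant ideal. The new observation (Lemma \ref{key}) is that, for the right scalar $\kappa$, the commutator $xf - \kappa fx$ again normalizes $A$ and is shorter than $f$ with respect to a certain grading. A shortest $f$ is therefore normal. This argument takes no account of the relations satisfied by $x$ over $A$, so the cases of \cite{GLa} do not arise.

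\subsection{Quantum nilpotent algebras}
Fix a field $\KK$, and let
$$
R = \KK[x_1][x_2;\sig_2,\de_2]\cdots[x_N;\sig_N,\de_N]
$$
be an iterated skew polynomial $\KK$-algebra. Write $R_j$ for the subalgebra generated by $x_1,\dots,x_j$, with $R_0 = \KK$, $\sig_1 = \mathrm{id}$ and $\de_1 = 0$. Thus $\sig_j$ is an automorphism of $R_{j-1}$, and $x_j b = \sig_j(b)x_j + \de_j(b)$ for $b \in R_{j-1}$. Each $R_j$ is a noetherian domain.

\begin{definition}[{\cite[Definition 3.1]{LLR}}]
We call $R$ a \emph{quantum nilpotent algebra} if a torus $\HH = (\kx)^d$ acts rationally on $R$ by algebra automorphisms so that, for $1 \le j \le N$,
\begin{enumerate}[(i)]
\item $x_j$ is an $\HH$-eigenvector;
\item $\de_j$ is locally nilpotent on $R_{j-1}$;
\item some $h_j \in \HH$ acts as $\sig_j$ on $R_{j-1}$ and multiplies $x_j$ by a scalar $q_j$ which is not a root of unity.
\end{enumerate}
\end{definition}

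\begin{theorem}[Goodearl--Launois]\label{main}
Every quantum nilpotent algebra has a catenary prime spectrum, and Tauvel's height formula holds in each of its prime quotients.
\end{theorem}

Section \ref{grading} introduces the grading, Section \ref{normal} contains the induction step, and Section \ref{proof} completes the proof. We quote three results, all of which are also used in \cite{GLa} and are stated in Section \ref{proof}. One is the complete primeness of $\HH$-prime ideals \cite{GL}. The other two \cite{GTL, GLen} enter only after normal separation has been proved.

\subsection{Notation and conventions}
Algebras and their automorphisms are taken over $\KK$. A rational action of $\HH$ is the same thing as a grading by the character group of $\HH$ \cite[Lemma II.2.11]{BG}, and the $\HH$-stable subspaces are the graded ones. For this grading we speak of \emph{weights} and \emph{weight components}. An $\HH$-eigenvector $z$ is nonzero by convention, and $\wt z$ is its weight. An \emph{$\HH$-ideal} is an $\HH$-stable two-sided ideal. An element $u$ of a ring $B$ is \emph{normal} if $uB = Bu$.

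A domain $B$ with a rational $\HH$-action will be said to have \emph{property} (N) if every nonzero $\HH$-ideal of $B$ contains a normal $\HH$-eigenvector.

\section{A grading defined by conjugation}\label{grading}

\subsection{Basic assumptions}\label{basic}
In this section and the next, $B$ is a noetherian domain with a rational $\HH$-action, generated by an $\HH$-stable subalgebra $A$ and an $\HH$-eigenvector $x$. We fix $h \in \HH$ and assume that
\begin{itemize}
\item $h(x) = \la x$, where $\la \in \kx$ is not a root of unity;
\item the map $\de(z) := xz - h(z)x$ sends $A$ into $A$ and is locally nilpotent on $A$.
\end{itemize}
The powers of $x$ need not be independent over $A$. The action of $\HH$ extends to the division ring $F := \Fract B$, and we define $\de$ on all of $F$ by the same formula.

\subsection{Degrees}
For $j \in \ZZ$, put
$$
F_j := \{ z \in F \mid xz = \la^j h(z) x \}.
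$$
This is the $\la^j$-eigenspace of the automorphism $z \mapsto h^{-1}(xzx^{-1})$ of $F$. Since the $\la^j$ are distinct, $T := \bigoplus_{j \in \ZZ} F_j$ is a $\ZZ$-graded subalgebra of $F$. Each $F_j$ is $\HH$-stable, and $x^{\pm1} \in F_{\mp1}$.

The \emph{length} of $z \in T$ is its number of nonzero components in this grading. Its \emph{top} is the highest such component, and $\deg z$ is the index of the top, with $\deg 0 = -\infty$. As $T$ is a domain, tops multiply and degrees add. From the definitions, $\ker \de = F_0$ and
\begin{equation}\label{delta}
\de(z) = (\la^j - 1)\, h(z)\, x \qquad \text{for } z \in F_j.
\end{equation}
In particular, $\de(F_j) = F_{j-1}$ when $j \ne 0$.

\begin{lemma}\label{nonneg}
$A \subseteq \bigoplus_{j \ge 0} F_j$, and hence $B \subseteq T$.
\end{lemma}

\begin{proof}
By local nilpotence, it is enough to show that $\ker \de^{t} \subseteq F_0 + \dots + F_{t-1}$ for all $t \ge 1$. This holds for $t = 1$. If it holds for $t$ and $\de^{t+1}(z) = 0$, then
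$$
\de(z) \in F_0 + \dots + F_{t-1} = \de(F_1 + \dots + F_t),
$$
so $z \in F_0 + F_1 + \dots + F_t$.
\end{proof}

When $B$ is a skew polynomial ring over $A$, the projection of $A$ to $F_0$ is Cauchon's map \cite{Ca1}, but we shall have no use for it. The next lemma is a skew form of the local slice argument for locally nilpotent derivations; see \cite[Chapter 1]{Fr} for the commutative case.

\begin{lemma}\label{slice}
If two automorphisms of $F$ agree on the elements of $A$ of degree at most $1$, then they agree on $A$.
\end{lemma}

\begin{proof}
The automorphisms agree on a division subalgebra $E$ of $F$. Let $b \in A$ have degree $t \ge 2$, and suppose inductively that $E$ contains all elements of $A$ of smaller degree. The space $A \cap (F_0 + \dots + F_t)$ is $\HH$-stable, so we may assume that $b$ is an $\HH$-eigenvector. Then so is its top $w \in F_t$, whence $xw \in \kx wx$.

By \eqref{delta}, for $0 \le k \le t$ the element $\de^k(b)$ has degree $t-k$ and top in $\kx wx^k$. Hence $b\,\de^t(b)$ and $\de(b)\,\de^{t-1}(b)$ both have degree $t$ and top in $\kx w^2x^t$. Therefore
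$$
b\,\de^t(b) = \kappa\,\de(b)\,\de^{t-1}(b) + c
$$
for some $\kappa \in \kx$ and some $c \in A$ with $\deg c < t$. The elements $\de(b)$, $\de^{t-1}(b)$, $\de^t(b)$ and $c$ of $A$ all have degree less than $t$, so they lie in $E$. Since $\de^t(b) \ne 0$, it follows that $b \in E$.
\end{proof}

\section{Normal elements from skew commutators}\label{normal}

The assumptions of \S\ref{basic} remain in force.

\subsection{Elements which normalize $A$}
We start with a leading coefficient argument of a standard kind.

\begin{lemma}\label{start}
If $A$ has property {\rm(N)}, then every nonzero $\HH$-ideal $J$ of $B$ contains an $\HH$-eigenvector $f$ with $fA = Af$.
\end{lemma}

\begin{proof}
Put $B_{-1} := 0$ and $B_n := A + Ax + \dots + Ax^n$. These are $\HH$-stable $A$-bimodules with union $B$, and $x^n b - h^n(b)x^n \in B_{n-1}$ for $b \in A$. Let $n$ be least such that $J \cap B_n \ne 0$. Then
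$$
\{ a \in A \mid ax^n \in J + B_{n-1} \}
$$
is a nonzero $\HH$-ideal of $A$, so it contains an $\HH$-eigenvector $a$ which is normal in $A$. Choose $f \in J$ with $f - ax^n \in B_{n-1}$. Passing to a weight component, we may assume that $f$ lies in the weight space of $ax^n$.

If $f = 0$, then $ax^n \in B_{n-1}$. Since $aA = Aa$, this gives $aB_n \subseteq B_{n-1}$ and so $a(J \cap B_n) \subseteq J \cap B_{n-1} = 0$, which is impossible in a domain. Thus $f$ is an $\HH$-eigenvector. Finally, $\psi(b) := a\,h^n(b)\,a^{-1}$ defines an automorphism of $A$, and $fb - \psi(b)f \in J \cap B_{n-1} = 0$ for all $b \in A$.
\end{proof}

\subsection{Carrying property (N) from $A$ to $B$}
For $\de|_A = 0$, shortening an element of an ideal by a skew commutator is a familiar device; compare \cite[Lemma 2.2]{LLR}. The point of the next lemma is that, for arbitrary $\de$, this can be done without losing the condition $fA = Af$.

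\begin{lemma}\label{key}
Let $f \in B$ be an $\HH$-eigenvector with $fA = Af$. Write $h(f) = \eta f$ and $m = \deg f$, and set
$$
g := xf - \eta\la^m fx.
$$
Then $g$ has smaller length than $f$, and $gA = Ag$.
\end{lemma}

\begin{proof}
Write $f = \sum_{j \le m} f_j$ with $f_j \in F_j$. Then $h(f_j) = \eta f_j$, so $xf_j = \eta\la^j f_jx$ and
$$
g = \sum_{j < m} \eta\,(\la^j - \la^m)\, f_jx, \qquad f_jx \in F_{j-1}.
$$
Thus $g$ has smaller length than $f$, and $\deg g \le m-2$. We may assume that $g \ne 0$.

Let $\phi$ be the automorphism $z \mapsto fzf^{-1}$ of $F$. It maps $A$ onto $A$, and it commutes with $h$ because $h(f) = \eta f$. It preserves degrees on $A$ because $\phi(b)f = fb$. For $b \in A$ we have
\begin{align*}
xf\,b &= x\,\phi(b)f = h\phi(b)\,xf + \de\phi(b)\,f, \\
fx\,b &= f\,h(b)x + f\,\de(b) = h\phi(b)\,fx + \phi\de(b)\,f.
\end{align*}
Consequently
\begin{equation}\label{comm}
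gb - h\phi(b)\,g = \bigl( \de\phi(b) - \eta\la^m\phi\de(b) \bigr) f \in Af.
\end{equation}
By Lemma \ref{nonneg}, every nonzero element of $Af$ has degree at least $m$. If $\deg b \le 1$, the left side of \eqref{comm} has degree at most $m-1$, so it is zero. Hence the automorphisms $z \mapsto gzg^{-1}$ and $h\phi$ of $F$ agree on the elements of $A$ of degree at most $1$. By Lemma \ref{slice} they agree on $A$, and so $gAg^{-1} = h\phi(A) = A$.
\end{proof}

\begin{theorem}\label{step}
If $A$ has property {\rm(N)}, then so does $B$.
\end{theorem}

\begin{proof}
Let $J$ be a nonzero $\HH$-ideal of $B$. By Lemma \ref{start}, there are $\HH$-eigenvectors $f \in J$ with $fA = Af$. Take one of least length. The element $g$ of Lemma \ref{key} lies in $J$ and in a single weight space, so minimality forces $g = 0$. Now $fAf^{-1} = A$ and $fxf^{-1} \in \kx x$, whence $fBf^{-1} = B$.
\end{proof}

\begin{example}
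Let $B$ be the quantized Weyl algebra with relation $xy - qyx = 1$, where $q \in \kx$ is not a root of unity. Take $A = \KK[y]$, $h(y) = qy$ and $h(x) = q^{-1}x$. The element $f = y$ has degree $1$ and length $2$, and $\eta\la^m = 1$. One application of Lemma \ref{key} gives the well-known normal element $xy - yx$.
\end{example}

\section{Proof of the main theorem}\label{proof}

From now on, $R$ is a quantum nilpotent algebra.

\begin{lemma}\label{allN}
If $0 \le j \le N$ and $I$ is an $\HH$-ideal of $R_j$ such that $R_j/I$ is a domain, then $R_j/I$ has property {\rm(N)}.
\end{lemma}

\begin{proof}
The case $j = 0$ is trivial. For $j \ge 1$, let $A$ and $x$ be the images of $R_{j-1}$ and $x_j$ in $B := R_j/I$. By induction, $A$ has property (N). If $x = 0$, then $B = A$. Otherwise the assumptions of \S\ref{basic} hold with $h = h_j$ and $\la = q_j$, the map $\de|_A$ being induced by $\de_j$, and Theorem \ref{step} applies.
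\end{proof}

A proper $\HH$-ideal is \emph{$\HH$-prime} if it contains a product of two $\HH$-ideals only when it contains one of them. For a prime $P$, the largest $\HH$-ideal $(P:\HH)$ inside $P$ is clearly $\HH$-prime. We use the following fact.
\begin{enumerate}
\item[(A)] (Goodearl--Letzter \cite[Proposition 4.2]{GL}.) The quotient of a quantum nilpotent algebra by an $\HH$-prime ideal is a domain.
\end{enumerate}
Given (A) and Lemma \ref{allN}, the next theorem could be deduced from \cite[Theorem 5.3]{Go}. A direct argument by minimal support, modelled on the usual one for graded-simple rings (cf.\ \cite[Chapter II.3]{BG}), takes only a few lines.

\begin{theorem}\label{sep}
$\Spec R$ has normal separation.
\end{theorem}

\begin{proof}
Let $P \subsetneq Q$ be primes of $R$, and view them as ideals of $B := R/(P:\HH)$. Then $P$ contains no $\HH$-eigenvector. By (A) and Lemma \ref{allN}, $B$ is a domain with property (N). Choose $f \in Q \setminus P$ with as few nonzero weight components as possible, say $f = f_1 + \dots + f_k$. Thus
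\begin{equation}\label{few}
\text{an element of $Q$ with fewer than $k$ nonzero weight components lies in $P$.}
\end{equation}

The $\HH$-ideal $Bf_1B$ contains a normal $\HH$-eigenvector $e$. Write $e = \sum_i r_if_1s_i$, where the $r_i$ and $s_i$ are $\HH$-eigenvectors and every term has the weight of $e$. Put
$$
u := \sum_i r_ifs_i = u_1 + \dots + u_k \in Q, \qquad u_l := \sum_i r_if_ls_i.
$$
Here $u_1 = e$, and $u_l$ lies in the space of weight $\wt e - \wt f_1 + \wt f_l$.

If $b \in B$ is an $\HH$-eigenvector, then $b' := ebe^{-1} \in B$ is an $\HH$-eigenvector of the same weight. By \eqref{few}, both
$$
ub - b'u = \sum_{l \ge 2} (u_lb - b'u_l) \qquad \text{and} \qquad uf_1 - ef = \sum_{l \ge 2} (u_lf_1 - ef_l)
$$
lie in $P$. The $\HH$-eigenvectors span $B$ and $eBe^{-1} = B$, so the first relation gives $uB + P = Bu + P$. If $u$ were in $P$, the second would give $ef \in P$, and then $eBf = Bef \subseteq P$. This is impossible, because $P$ is prime and contains neither $e$ nor $f$. So $u \in Q \setminus P$.
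\end{proof}

The rest of the proof follows \cite{GLa}. It uses two published theorems, of which the first is quoted in the case where the coefficient algebra is $\KK$. The Cohen--Macaulay property refers to Gelfand--Kirillov dimension.
\begin{enumerate}
\item[(B)] (G\'omez-Torrecillas--Lobillo \cite[Theorem 3]{GTL}.) Let $S$ be an algebra with an exhaustive filtration $\KK = V_0 \subseteq V_1 \subseteq \cdots$ by finite dimensional subspaces. Suppose that $\gr S$ is a quantum affine space, presented by homogeneous generators $y_1,\dots,y_N$ and relations $y_jy_i = q_{ji}y_iy_j$ for $i<j$, with $q_{ji} \in \kx$. Then $S$ is Auslander-regular and Cohen--Macaulay.
\item[(C)] (Goodearl--Lenagan \cite[Theorem 1.6]{GLen}.) Let $S$ be an affine, noetherian, Auslander--Gorenstein, Cohen--Macaulay algebra of finite Gelfand--Kirillov dimension. If $\Spec S$ has normal separation, then it is catenary. If $S$ is also prime, then $S$ satisfies Tauvel's height formula.
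\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
For $i<j$ we have $x_jx_i = q_{ji}x_ix_j + \de_j(x_i)$, with $q_{ji} \in \kx$ and $\de_j(x_i) \in R_{j-1}$. Assign positive integer degrees $d_1,\dots,d_N$ to $x_1,\dots,x_N$ in turn, taking $d_j$ so large that each $\de_j(x_i)$ is a linear combination of words in $x_1,\dots,x_{j-1}$ of degree less than $d_j$. Filter $R$ by the spans $V_n$ of the words of degree at most $n$. The symbols $y_i$ of the $x_i$ generate $\gr R$ and satisfy $y_jy_i = q_{ji}y_iy_j$. By induction on $n$, the ordered monomials $x_1^{m_1}\cdots x_N^{m_N}$ of degree at most $n$ therefore span $V_n$, and they are linearly independent. Hence $\gr R$ is a quantum affine space. Moreover $\dim V_n \le (n+1)^N$, so $\GK R$ is finite.

By (B), $R$ is Auslander-regular, hence Auslander--Gorenstein, and it is Cohen--Macaulay. Theorem \ref{sep} and (C) now show that $\Spec R$ is catenary and that the height formula holds in $R$.

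Finally, let $P \subseteq Q$ be primes of $R$. Since $0$ is prime, catenarity gives $\height(Q) = \height(P) + \height(Q/P)$. Applying the height formula to $P$ and $Q$, we get
$$
\height(Q/P) = \height(Q) - \height(P) = \GK(R/P) - \GK(R/Q),
$$
which is the height formula in $R/P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} K.A. Brown and K.R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, Basel, 2002.

\bibitem{Ca1} G. Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003), 476--518.

\bibitem{Ca2} G. Cauchon, \emph{Spectre premier de $O_q(M_n(k))$. Image canonique et s\'eparation normale}, J. Algebra \textbf{260} (2003), 519--569.

\bibitem{Fr} G. Freudenburg, \emph{Algebraic Theory of Locally Nilpotent Derivations}, Encyclopaedia Math. Sci. \textbf{136}, Springer, Berlin, 2006.

\bibitem{Gab} O. Gabber, \emph{Equidimensionalit\'e de la vari\'et\'e caract\'eristique}, notes by T. Levasseur, Universit\'e de Paris VI, 1982.

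\bibitem{GTL} J. G\'omez-Torrecillas and F.J. Lobillo, \emph{Auslander-regular and Cohen--Macaulay quantum groups}, Algebr. Represent. Theory \textbf{7} (2004), 35--42.

\bibitem{Go} K.R. Goodearl, \emph{Prime spectra of quantized coordinate rings}, in Interactions between Ring Theory and Representations of Algebras (Murcia 1998), Dekker, New York, 2000, pp. 205--237.

\bibitem{GLa} K.R. Goodearl and S. Launois, \emph{Catenarity in quantum nilpotent algebras}, Proc. Amer. Math. Soc. Ser. B \textbf{7} (2020), 202--214.

\bibitem{GLL} K.R. Goodearl, S. Launois, and T.H. Lenagan, \emph{Tauvel's height formula for quantum nilpotent algebras}, Comm. Algebra \textbf{47} (2019), 4194--4209.

\bibitem{GLen} K.R. Goodearl and T.H. Lenagan, \emph{Catenarity in quantum algebras}, J. Pure Appl. Algebra \textbf{111} (1996), 123--142.

\bibitem{GL} K.R. Goodearl and E.S. Letzter, \emph{The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1381--1403.

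\bibitem{LLR} S. Launois, T.H. Lenagan, and L. Rigal, \emph{Quantum unique factorisation domains}, J. London Math. Soc. (2) \textbf{74} (2006), 321--340.

\bibitem{Tau} P. Tauvel, \emph{Sur les quotients premiers de l'alg\`ebre enveloppante d'une alg\`ebre de Lie r\'esoluble}, Bull. Soc. Math. France \textbf{106} (1978), 177--205.

\bibitem{Yak} M. Yakimov, \emph{A proof of the Goodearl--Lenagan polynormality conjecture}, Int. Math. Res. Not. (2013), no. 9, 2097--2132.

\end{thebibliography}

\end{document}
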